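\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\proj}{proj}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\newcommand{\Z}{\mathbb Z}
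\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\modz}{\operatorname{mod}^{\Z}}
\newcommand{\lcmz}{\underline{\operatorname{CM}}^{\Z}}

\begin{document}
\title[Tilting for Gorenstein singularities and orbifold surfaces]{Tilting objects for graded Gorenstein singularities and rational orbifold surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Takahashi asked when the stable category of graded Cohen-Macaulay modules over a graded Gorenstein ring $R$ has a tilting object.
We treat isolated singularities.
In every dimension, if the $a$-invariant is non-negative, then a tilting sheaf on the stack $\Proj R$ produces a tilting object.
In dimension three, for $a\ge-1$, a tilting object exists if and only if $\Proj R$ is a rational surface with rational branch curves, and if and only if the Grothendieck group is free of finite rank.
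The converse implications leave out one class of non-rational surfaces, which does not occur for $a\le0$.
The main step is to construct tilting objects on rational orbifold surfaces.
\end{abstract}
\maketitle
\tableofcontents

This paper concerns the existence of tilting objects in the representation theory of Cohen-Macaulay rings.
For a graded Gorenstein ring $R$, such an object identifies the stable category $\lcmz(R)$ with the perfect derived category of a finite dimensional algebra.
Iyama and Takahashi \cite{IT} constructed tilting objects for isolated quotient singularities with the standard grading, and they raised the following problem.

\begin{question}\label{question}
For which graded Gorenstein rings $R$ does $\lcmz(R)$ have a tilting object?
\end{question}

Yamaura \cite{Y} answered it in dimension zero, and Buchweitz, Iyama and Yamaura \cite{BIY} answered it in dimension one.
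In dimension two, tilting objects are known for simple singularities \cite{KST1} and for Fuchsian singularities of genus zero \cite{KST2,LP}.
In higher dimension the known constructions start from a special presentation of $R$.
Examples are rings of invariants \cite{IT,U}, rings with a suitable non-commutative crepant resolution \cite{AIR}, and Geigle-Lenzing complete intersections \cite{HIMO}.
On the negative side, G\'elinas \cite{Ge} found Hodge theoretic obstructions in dimension at least two.

Our aim is to give criteria which need no presentation of $R$.
They are stated in terms of the $a$-invariant of $R$ and the orbifold $X$ whose coarse moduli space is $\Proj R$.
For $a\ge0$, in any dimension, we transfer tilting objects from $X$ to $\lcmz(R)$ (Theorem \ref{transfer}).
We then construct tilting objects on rational orbifold surfaces (Theorem \ref{orbifold}).
Together these results answer Question \ref{question} for isolated singularities of dimension three with $a\ge-1$, up to one class of exceptions with $a>0$ (Theorem \ref{three}).
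In that range the Grothendieck group is the only obstruction.

The method is as follows.
The theorems of Orlov \cite{O} and Ishii and Ueda \cite{IU} cut $\lcmz(R)$ into semiorthogonal pieces.
Such decompositions give exceptional collections, but these are usually not strong.
We choose a tilting object in each piece so that all morphisms between different p\kern0pt ieces lie in two adjacent degrees.
Universal extensions, as used by Hille and Perling \cite{HP} for smooth surfaces, then give a tilting object.
To iterate this, we allow two-term complexes and keep all of them inside one extension-closed subcategory (Definition \ref{short}).

We do not answer Question \ref{question} in full.
In dimension three we do not treat $a\le-2$, a range which includes the standard grading of \cite{IT}.
In dimension greater than three our criterion is only a sufficient one.

\medskip\noindent
{\bf Conventions }
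We work over $\C$.
We write $\Hom^n(A,B):=\Hom(A,B[n])$, and $A^\perp$ for the category of objects $B$ such that $\Hom^n(A,B)=0$ for all $n$.
In a semiorthogonal decomposition there are no non-zero morphisms from right to left.
An \emph{orbifold} is a connected smooth proper Deligne-Mumford stack with trivial generic stabilizer and projective coarse moduli space.
We put $\Db(X):=\Db(\coh X)$, and we denote the cohomology sheaves of a complex $T$ by $\mathcal H^i(T)$.

\section{Our results}

\subsection{Preliminaries}

We call an object $T$ of a triangulated category $\mathcal T$ \emph{pretilting} if $\Hom^n(T,T)=0$ for all $n\ne0$.
It is \emph{tilting} if moreover $\thick(T)=\mathcal T$.
If $\mathcal T$ is algebraic and idempotent complete, then a tilting object $T$ gives a triangle equivalence $\mathcal T\simeq\Kb(\proj\End(T))$ \cite{Ke,IT}.

Throughout, $R=\bigoplus_{i\ge0}R_i$ is a finitely generated commutative Gorenstein $\C$-algebra of dimension $d\ge2$ with $R_0=\C$ and graded maximal ideal $\m$.
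We assume that $R$ is an isolated singularity and that the degrees $i$ with $R_i\neq0$ generate $\Z$.
The \emph{$a$-invariant} $a$ is defined by $\omega_R\simeq R(a)$.
We identify $\lcmz(R)$ with the quotient $\Db(\modz R)/\Kb(\proj^{\Z}R)$ \cite{Bu}.
This category is Hom-finite, algebraic and Krull-Schmidt.

The stack
\[X_R:=[(\Spec R\setminus\{\m\})/\C^\times]\]
is an orbifold of dimension $d-1$ with cyclic stabilizers and coarse moduli space $\Proj R$.
The category $\coh X_R$ is the quotient of $\modz R$ by the modules of finite length, and $\omega_{X_R}\simeq\OO(a)$.

Let $\operatorname{mod}^{\ge0}R$ be the category of finitely generated graded modules concentrated in non-negative degrees.
Sheafification $\Db(\operatorname{mod}^{\ge0}R)\to\Db(X_R)$ has the fully faithful right adjoint
\[\RG_{\ge0}(F):=\bigoplus_{j\ge0}\RG(X_R,F(j)).\]
We shall use the following form of Orlov's theorem.
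It is contained in the proof of the main theorem of \cite{O} on graded Gorenstein algebras.

\begin{theorem}[Orlov]\label{orlov}
\begin{itemize}
\item[(a)] Let $a\ge0$. The triangulated subcategory of $\Db(\modz R)$ generated by the simple modules $\C(1),\dots,\C(a)$ and the image of $\RG_{\ge0}$ is mapped equivalently onto $\lcmz(R)$.
In particular $\Db(X_R)$ is a semiorthogonal component of $\lcmz(R)$.
\item[(b)] Let $a=-1$. Then $\OO_{X_R}$ is exceptional and $\lcmz(R)\simeq\OO_{X_R}^\perp\subset\Db(X_R)$.
\end{itemize}
\end{theorem}

\subsection{Our results}

Our first result holds in every dimension.

\begin{theorem}\label{transfer}
Assume $a\ge0$.
\begin{itemize}
\item[(a)] If $\Db(X_R)$ has a tilting object $T$ with $\mathcal H^i(T)=0$ for $i\ne0,1$, then $\lcmz(R)$ has a tilting object.
\item[(b)] If $T$ is a sheaf, then for all sufficiently large $n$ the graded module
\[U:=\bigoplus_{i=1}^aR(i)_{\ge0}\ \oplus\ \bigoplus_{j\ge0}H^0(X_R,T(n+j))\]
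is a tilting object in $\lcmz(R)$. Its endomorphism algebra is
\[\begin{bmatrix}(R_{i-j})_{1\le i,j\le a}&0\\ \bigoplus_{i=1}^aH^0(X_R,T(n-i))&\End_{X_R}(T)\end{bmatrix}.\]
\end{itemize}
\end{theorem}

The first summand of $U$ is the one that appears in dimensions zero and one \cite{Y,BIY}.

To apply the theorem in dimension three we need tilting objects on orbifold surfaces.
Let $X$ be such a surface and $\overline X$ its coarse moduli space.
A \emph{branch curve} is the image in $\overline X$ of an irreducible curve in $X$ with non-trivial generic stabilizer.
The surface $\overline X$ has quotient singularities.
Its \emph{canonical stack} is the unique orbifold with coarse moduli space $\overline X$ and no branch curves.

\begin{definition}
An orbifold surface $X$ is \emph{of normal crossing type} if it is obtained from the canonical stack of $\overline X$ by root constructions along distinct smooth irreducible curves which form a normal crossing divisor.
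\end{definition}

This class contains the canonical stacks of all projective surfaces with quotient singularities, abelian or not.
It contains all projective toric orbifold surfaces.
It also contains all orbifold surfaces with cyclic stabilizers (Lemma \ref{cyclic}).

\begin{theorem}\label{orbifold}
Let $X$ be an orbifold surface of normal crossing type.
Assume that $\overline X$ and all branch curves are rational.
Then each of $\Db(X)$ and $\OO_X^\perp$ has a tilting object $T$ with $\mathcal H^i(T)=0$ for $i\neq0,1$.
\end{theorem}

For smooth surfaces this is due to Hille and Perling \cite{HP}, and for toric del Pezzo stacks the assertion on $\Db(X)$ is due to Borisov and Hua \cite{BH}.
For general $X$ as above, the decompositions of Ishii and Ueda \cite{IU} give a full exceptional collection.
The new point is that there is a tilting object.

Our main result combines the two theorems.

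\begin{theorem}\label{three}
Assume $d=3$ and $a\ge-1$, and consider the following conditions.
\begin{itemize}
\item[(i)] $\Proj R$ is a rational surface, and all branch curves of $X_R$ are rational.
\item[(ii)] $\lcmz(R)$ has a tilting object.
\item[(iii)] $K_0(\lcmz(R))$ is a free abelian group of finite rank.
\end{itemize}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}.
The three conditions are equivalent unless the minimal resolution of $\Proj R$ has positive Kodaira dimension, $p_g=q=0$ and torsion-free Picard group.
This exception does not occur for $a\le0$.
\end{theorem}

For $a=-1$ the surface $\Proj R$ is always rational, and the criterion becomes very simple.

\begin{corollary}\label{minusone}
Assume $d=3$ and $a=-1$.
Then $\lcmz(R)$ has a tilting object if and only if all branch curves of $X_R$ are rational.
In particular it has one whenever $\C^\times$ acts on $\Spec R$ freely in codimension one.
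\end{corollary}

\begin{remark}
Suppose that $d=3$, $a=\pm1$ and that (i) holds.
By the Morita theorem of Hanihara and Iyama \cite{HI}, the ungraded stable category of $R$ is then equivalent, up to direct summands, to the $2$-cluster category of a finite dimensional algebra.
This is the connection with cluster categories that was proposed in \cite{IT} and established for cyclic quotient singularities in \cite{AIR}.
\end{remark}

\section{Gluing of tilting objects}

The following lemma is a triangulated form of the universal extension argument of \cite{HP}.

\begin{lemma}\label{glue}
Let $P_1,\dots,P_r$ be pretilting objects in a Hom-finite $\C$-linear triangulated category.
Assume that for all $i<j$ we have
\[\Hom^n(P_j,P_i)=0\quad(n\in\Z),\qquad\Hom^n(P_i,P_j)=0\quad(n\neq0,1).\]
Then $\thick(P_1\oplus\dots\oplus P_r)$ has a tilting object which is an iterated extension of copies of $P_1,\dots,P_r$.
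\end{lemma}

\begin{proof}
We use induction on $r$.
Let $Q$ be a tilting object of the required form in $\thick(P_2\oplus\dots\oplus P_r)$, and put $P:=P_1$.
The two vanishing conditions are preserved by extensions, so they hold for the pair $(P,Q)$.
Take a triangle
\[Q^{\oplus s}\to E\to P\xrightarrow{f}Q^{\oplus s}[1]\]
in which the components of $f$ form a basis of $\Hom^1(P,Q)$.
Clearly $\thick(E\oplus Q)=\thick(P\oplus Q)$.

Let $n\ne0$.
Since $\Hom^*(Q,P)=0$, we have
\[\Hom^n(Q,E)\simeq\Hom^n(Q,Q^{\oplus s})=0,\qquad\Hom^n(E,P)\simeq\Hom^n(P,P)=0.\]
Consider the exact sequence
\[\Hom^{n-1}(Q^{\oplus s},Q)\to\Hom^n(P,Q)\to\Hom^n(E,Q)\to\Hom^n(Q^{\oplus s},Q)=0.\]
Its first map is surjective for $n=1$, and its second term vanishes for $n\neq1$.
Hence $\Hom^n(E,Q)=0$.
Applying $\Hom(E,-)$ to the triangle, we get $\Hom^n(E,E)=0$.
Thus $E\oplus Q$ is pretilting.
\end{proof}

\section{From sheaves to Cohen-Macaulay modules}

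In this section we prove Theorem \ref{transfer}.
Put $X:=X_R$.
By Theorem \ref{orlov}(a), we may compute all morphisms in $\Db(\modz R)$.

For $1\le i\le a$ let
\[V_i:=R(i)/R(i)_{\ge0},\qquad V:=V_1\oplus\dots\oplus V_a.\]
The module $V_i$ is concentrated in degrees $-i,\dots,-1$, and there is a triangle
\begin{equation}\label{Vtriangle}
V_i[-1]\to R(i)_{\ge0}\to R(i)\to V_i.
\end{equation}
Every object of $\Db(\operatorname{mod}^{\ge0}R)$ has a free resolution generated in non-negative degrees. Therefore
\begin{equation}\label{degrees}
\Hom^*(M,V)=0\quad\text{for all }M\in\Db(\operatorname{mod}^{\ge0}R).
\end{equation}

\begin{lemma}\label{V}
\begin{itemize}
\item[(a)] $V$ is a tilting object in $\thick(\C(1)\oplus\dots\oplus\C(a))$, and $\Hom(V_j,V_i)\simeq R_{i-j}$.
\item[(b)] For $F\in\Db(X)$ we have $\Hom^p(V_i[-1],\RG_{\ge0}F)\simeq H^p(X,F(-i))$.
\end{itemize}
\end{lemma}

\begin{proof}
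(a) By \eqref{Vtriangle} and \eqref{degrees} we have $\Hom^p(V_j,V_i)\simeq\Hom^p(R(j),V_i)$.
This is $R_{i-j}$ for $p=0$ and zero otherwise.
The module $V_i$ has top $\C(i)$, and its other composition factors are $\C(j)$ with $1\le j<i$.
So $V$ generates the stated category.

(b) The complex $\RG_{\ge0}F$ vanishes in internal degree $-i$, so $\Hom^*(R(i),\RG_{\ge0}F)=0$.
By \eqref{Vtriangle} and adjunction,
\[\Hom^p(V_i[-1],\RG_{\ge0}F)\simeq\Hom^p(R(i)_{\ge0},\RG_{\ge0}F)\simeq\Hom^p_X(\OO(i),F).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By Serre vanishing we can choose $n$ so large that
\[H^p(X,\mathcal H^q(T)(n+j))=0\quad\text{for all }p>0,\ q\in\Z\text{ and }j\ge-a.\]
Put $W:=\RG_{\ge0}(T(n))$.
It is a tilting object in the image of $\RG_{\ge0}$.
By Theorem \ref{orlov}(a) and Lemma \ref{V}(a), the object $V\oplus W$ generates $\lcmz(R)$.
By \eqref{degrees} we have $\Hom^*(W,V)=0$.
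By Lemma \ref{V}(b) and the choice of $n$,
\begin{equation}\label{VW}
\Hom^p(V_i[-1],W)\simeq H^0(X,\mathcal H^p(T)(n-i)).
\end{equation}
This vanishes for $p\ne0,1$.
Lemma \ref{glue} applied to $(V[-1],W)$ proves (a).

If $T$ is a sheaf, then \eqref{VW} vanishes for all $p\neq0$, so $V[-1]\oplus W$ is itself tilting.
Moreover $W$ is the module $\bigoplus_{j\ge0}H^0(X,T(n+j))$, and $V_i[-1]\simeq R(i)_{\ge0}$ in $\lcmz(R)$ by \eqref{Vtriangle}.
The description of the endomorphism algebra follows from Lemma \ref{V}(a) and \eqref{VW}.
\end{proof}

\section{Tilting objects on orbifold surfaces}

In this section we prove Theorem \ref{orbifold}.
We start from the minimal resolution of $\overline X$, pass to the canonical stack, and then take the roots one at a time.

All surfaces $Y$ occurring in the proof have a rational coarse moduli space with quotient singularities.
Hence $\OO_Y$ is exceptional and $\Db(Y)=\langle\OO_Y^\perp,\OO_Y\rangle$.
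We treat both assertions at once: the symbol $\mathcal S(Y)$ stands either for $\Db(Y)$ throughout, or for $\OO_Y^\perp$ throughout.

The following class of complexes will be preserved at each step.

\begin{definition}\label{short}
An object $G\in\Db(Y)$ is \emph{short} if $\mathcal H^i(G)=0$ for $i\ne0,1$ and $\mathcal H^0(G)$ is torsion-free.
\end{definition}

Vector bundles are short, and so is $F[-1]$ for every sheaf $F$.
A triangle $G'\to G\to G''$ with $G'$ and $G''$ short gives an exact sequence $0\to\mathcal H^0(G')\to\mathcal H^0(G)\to\mathcal H^0(G'')$.
Thus short objects are closed under extensions.
Consequently \emph{Lemma \ref{glue} applied to short objects produces a short object.}

\subsection{Smooth surfaces}

The first step is essentially contained in \cite{HP}.
We recall the argument since we also need it for $\OO^\perp$.

\begin{proposition}\label{smooth}
If $S$ is a smooth projective rational surface, then $\mathcal S(S)$ has a tilting object which is a vector bundle.
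\end{proposition}

\begin{proof}
By Lemma \ref{glue}, it suffices to find a full exceptional sequence of line bundles $(L_1,\dots,L_r)$ with $L_r=\OO_S$ and $\Ext^2(L_i,L_j)=0$ for all $i,j$.
On $\PP^2$ and on the Hirzebruch surfaces the standard strong sequences have this form after a twist.
Every rational surface is an iterated blow-up of one of these.

Let $S'\to S$ be the blow-up of a point, with exceptional curve $e$.
Given a sequence as above on $S$, its pullback followed by $\OO_e$ is a full exceptional sequence on $S'$.
Mutating the last pair gives $(L_1,\dots,L_{r-1},\OO(-e),\OO)$.
We have $\Ext^2(\OO(-e),\OO)=H^2(\OO(e))=0$.
Since $L_i$ is trivial on $e$, we have $\Ext^1(L_i,\OO_e)=0$, and hence $\Ext^2(L_i,\OO(-e))$ embeds into $\Ext^2(L_i,\OO)=0$.
\end{proof}

\subsection{Canonical stacks}

Let $\overline X$ be a projective surface with quotient singularities.
Let $\pi:S\to\overline X$ be its minimal resolution and $c:Y\to\overline X$ its canonical stack.
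Let $Z$ be the reduced fibre product of $S$ and $Y$ over $\overline X$, with projections $p:Z\to S$ and $q:Z\to Y$.

Near a singular point $\C^2/G$, with $G$ small, the surface $S$ is the $G$-Hilbert scheme and $Z=[\mathcal Z/G]$ for the universal subscheme $\mathcal Z\subset S\times\C^2$ \cite{Is}.
In particular $p_*$ is exact and preserves vector bundles.
The fibres of $q$ have dimension at most one.
We need the following global form of the special McKay correspondence.

\begin{theorem}[Ishii, Ishii-Ueda \cite{Is,IU}]\label{mckay}
The functor $\Phi:=\mathbf Rq_*p^*:\Db(S)\to\Db(Y)$ is fully faithful, and there is a semiorthogonal decomposition
\[\Db(Y)=\langle\mathcal N,\Phi\Db(S)\rangle.\]
\end{theorem}

We have $\Phi(\OO_S)=\OO_Y$.
Indeed, locally $H^0(\mathcal Z,\OO)$ is the ring of functions on $\C^2$ by normality.
Also $H^1(\mathcal Z,\OO)=0$, since the direct image of $\OO_{\mathcal Z}$ on $S$ is globally generated and the singularity is rational.

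Let $\Psi$ be the right adjoint of $\Phi$.
For $F\in\Db(Y)$ we have a functorial triangle
\begin{equation}\label{projection}
\Phi\Psi F\to F\to\mathsf N(F)\to\Phi\Psi F[1]
\end{equation}
with $\mathsf N(F)\in\mathcal N$, and
\begin{equation}\label{adjoint}
\Hom^n(\mathsf N(F),N')\simeq\Hom^n(F,N')\quad\text{for all }N'\in\mathcal N.
\end{equation}

\begin{lemma}\label{PhiPsi}
\begin{itemize}
\item[(a)] If $T$ is a vector bundle on $S$, then $\Phi T$ is short and $\mathcal H^1(\Phi T)$ has finite length.
\item[(b)] If $P$ is a vector bundle on $Y$, then $\Psi P$ is a vector bundle and $\mathsf N(P)$ is a sheaf of finite length.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The stack $Z$ is integral, so $q_*p^*T$ is torsion-free.
The map $q$ has fibres of dimension at most one, and it is an isomorphism outside finitely many points of $Y$.
The assertion follows.

(b) Put $W:=p_*q^*(P^\vee\otimes\omega_Y)$, which is a vector bundle on $S$.
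By Serre duality on $Y$ and on $S$ and the projection formula, there are isomorphisms
\[\Hom(\Phi F,P)\simeq H^2(Y,\Phi F\otimes P^\vee\otimes\omega_Y)^*\simeq H^2(S,F\otimes W)^*\simeq\Hom(F,W^\vee\otimes\omega_S)\]
which are functorial in $F\in\Db(S)$.
Hence
\begin{equation}\label{Psi}
\Psi P\simeq W^\vee\otimes\omega_S.
\end{equation}

The image of $\Phi$ contains $\OO_y$ for each non-stacky point $y\in Y$.
Therefore all objects of $\mathcal N$ are supported at the finitely many stacky points.
By (a), the object $\Phi\Psi P$ is short.
By \eqref{projection}, the cohomology of $\mathsf N(P)$ then lies in degrees $-1$ and $0$, and $\mathcal H^{-1}(\mathsf N(P))$ embeds into $\mathcal H^0(\Phi\Psi P)$.
The former sheaf has finite length and the latter is torsion-free.
Hence $\mathcal H^{-1}(\mathsf N(P))=0$.
\end{proof}

Call a vector bundle $P$ on $Y$ \emph{complete} if its fibre at each point contains every irreducible representation of the stabilizer.
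The stabilizers act faithfully on the tangent spaces, so a sum of sufficiently many tensor powers of the tangent bundle is complete.
Every sheaf of finite length is a quotient of a sum of copies of a complete bundle.

\begin{lemma}\label{Ntilting}
If $P$ is complete, then $\mathsf N(P)$ is a tilting object in $\mathcal N$.
\end{lemma}

\begin{proof}
Let $P'$ be any vector bundle on $Y$ and let $N'\in\mathcal N$ be a sheaf.
Since $N'$ has finite length, \eqref{adjoint} gives
\begin{equation}\label{projective}
\Hom^n(\mathsf N(P'),N')\simeq\Ext^n(P',N')=0\quad(n\ne0).
\end{equation}
By Lemma \ref{PhiPsi}(b), it follows that $\mathsf N(P)$ is pretilting.

Take a surjection $P^{\oplus s}\to\mathsf N(P')$.
By \eqref{adjoint} it factors through a map $\mathsf N(P)^{\oplus s}\to\mathsf N(P')$, which is again surjective.
The kernel of this map is a sheaf in $\mathcal N$, so the map splits by \eqref{projective}.
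Thus $\mathsf N(P')\in\thick(\mathsf N(P))$.
Vector bundles generate $\Db(Y)$, so the objects $\mathsf N(P')$ generate $\mathcal N$.
\end{proof}

\begin{proposition}\label{canonical}
If $\overline X$ is rational, then $\mathcal S(Y)$ has a short tilting object.
\end{proposition}

\begin{proof}
Since $\Phi(\OO_S)=\OO_Y$, we have $\mathcal S(Y)=\langle\mathcal N,\Phi\mathcal S(S)\rangle$.
Let $T$ be a tilting bundle of $\mathcal S(S)$, as in Proposition \ref{smooth}.

Let $P$ be a complete bundle and $A$ an ample line bundle on $\overline X$.
By \eqref{Psi}, replacing $P$ by $P\otimes c^*A^{-m}$ replaces $\Psi P$ by $\Psi P\otimes\pi^*A^{-m}$, and $P$ stays complete.
For a vector bundle $F$ on $S$, the sheaf $R^1\pi_*F$ has finite length and $R^2\pi_*F=0$.
The Leray spectral sequence and Serre vanishing show that $H^2(S,F\otimes\pi^*A^m)=0$ for large $m$.
So we may assume
\begin{equation}\label{ext2}
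\Ext^2_S(\Psi P,T)=0.
\end{equation}

Put $N:=\mathsf N(P)$.
We claim that $\Hom^n(N,\Phi T)=0$ for $n\ne1,2$.
For $n\le0$ this holds because $N$ is a sheaf of finite length and $\Phi T$ is short.
For $n\ge3$ we use the exact sequence
\[\Ext^{n-1}_S(\Psi P,T)\to\Hom^n(N,\Phi T)\to\Hom^n(P,\Phi T)\]
obtained from \eqref{projection} and the full faithfulness of $\Phi$.
The left term vanishes by \eqref{ext2} and $\dim S=2$.
The right term vanishes because $\dim Y=2$ and $\mathcal H^1(\Phi T)$ has finite length.
This proves the claim.

Thus the short pretilting objects $N[-1]$ and $\Phi T$ satisfy the assumptions of Lemma \ref{glue}.
They generate $\mathcal S(Y)$ by Lemma \ref{Ntilting}.
\end{proof}

\subsection{Root stacks}

Let $Y$ be an orbifold surface, and let $\Gamma\subset Y$ be a smooth irreducible curve with trivial generic stabilizer.
Let $\rho:Y'\to Y$ be the $m$-th root stack along $\Gamma$, where $m\ge2$.
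The map $\rho$ is flat.
There is a smooth divisor $\iota:E\hookrightarrow Y'$ with $mE=\rho^*\Gamma$, and $\rho_E:E\to\Gamma$ is a $\mu_m$-gerbe.
Put
\[\Theta_i(F):=\iota_*\rho_E^*F\otimes\OO(iE)\qquad(F\in\Db(\Gamma)).\]

\begin{theorem}[{\cite{IU,BLS}}]\label{rootsod}
The functors $\rho^*$ and $\Theta_i$ are fully faithful, and
\[\Db(Y')=\langle\Theta_{m-1}\Db(\Gamma),\dots,\Theta_1\Db(\Gamma),\rho^*\Db(Y)\rangle.\]
\end{theorem}

For tilting sheaves on weighted varieties, a gluing argument related to the next proof was given by Lerner and Oppermann \cite{LO}.

\begin{proposition}\label{root}
Assume that the coarse moduli space of $\Gamma$ is $\PP^1$.
If $\mathcal S(Y)$ has a short tilting object, then so does $\mathcal S(Y')$.
\end{proposition}

\begin{proof}
Since $\rho^*\OO_Y=\OO_{Y'}$, Theorem \ref{rootsod} remains true with $\mathcal S(Y')$ and $\mathcal S(Y)$ in place of $\Db(Y')$ and $\Db(Y)$.
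Let $G$ be a short tilting object in $\mathcal S(Y)$.
Then $\rho^*G$ is short, because $\rho$ is flat.

Let $G_\Gamma\in\Db(\Gamma)$ be the derived restriction of $G$.
Its direct image on $Y$ is the cone of $G(-\Gamma)\to G$.
This map is injective on $\mathcal H^0$, because $\mathcal H^0(G)$ is torsion-free.
Hence the cohomology of $G_\Gamma$ lies in degrees $0$ and $1$.

The curve $\Gamma$ is a weighted projective line, so it has a tilting bundle $B$ \cite{GL}.
Twisting $B$ by a sufficiently negative line bundle, we may assume that $\Ext^1_\Gamma(B,\mathcal H^j(G_\Gamma))=0$ for $j=0,1$.
Then
\begin{equation}\label{BG}
\Hom^n_\Gamma(B,G_\Gamma)=0\quad(n\neq0,1).
\end{equation}

Put $Q_i:=\Theta_i(B)[-1]$ for $1\le i\le m-1$.
These objects are short and pretilting.
Duality for the divisor $E$ gives, for any $F\in\Db(Y')$,
\[\RHom(Q_i,F)\simeq\RHom_E\bigl(\rho_E^*B\otimes\OO(iE),\ \mathbf L\iota^*F\otimes\OO(E)\bigr).\]
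On the gerbe $E$, the objects $\rho_E^*F'\otimes\OO(iE)$ and $\rho_E^*F''\otimes\OO(jE)$ are orthogonal if $i\not\equiv j\pmod m$, and $\rho_E^*$ is fully faithful.
Taking $F=\rho^*G$, we obtain
\[\RHom(Q_1,\rho^*G)\simeq\RHom_\Gamma(B,G_\Gamma),\qquad\RHom(Q_i,\rho^*G)=0\quad(i\ge2).\]
The complex $\mathbf L\iota^*Q_j\otimes\OO(E)$ has cohomology $\rho_E^*B\otimes\OO(jE)$ in degree $0$ and $\rho_E^*B\otimes\OO((j+1)E)$ in degree $1$.
So for $i>j$ we obtain
\[\RHom(Q_i,Q_j)\simeq\begin{cases}\End_\Gamma(B)[-1]&(i=j+1),\\0&(i>j+1).\end{cases}\]
By these formulas, \eqref{BG} and Theorem \ref{rootsod}, the sequence $(Q_{m-1},\dots,Q_1,\rho^*G)$ satisfies the assumptions of Lemma \ref{glue}.
It consists of short objects and generates $\mathcal S(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold}]
Write $X=Y_s\to\dots\to Y_1\to Y_0$, where $Y_0$ is the canonical stack of $\overline X$ and $Y_j$ is a root stack of $Y_{j-1}$ along the preimage $\Gamma_j$ of the $j$-th curve.
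By the normal crossing assumption, $\Gamma_j$ is smooth and irreducible with trivial generic stabilizer.
Its coarse moduli space is the normalization of a branch curve, and hence is $\PP^1$.
Proposition \ref{canonical} gives a short tilting object in $\mathcal S(Y_0)$.
Applying Proposition \ref{root} $s$ times gives one in $\mathcal S(X)$.
\end{proof}

\section{Proof of Main Results}

We first check that Theorem \ref{orbifold} applies to $X_R$.

\begin{lemma}\label{cyclic}
An orbifold surface $X$ with cyclic stabilizers is of normal crossing type.
\end{lemma}

\begin{proof}
\'Etale locally, $X$ is $[\Spec\C[u,v]/H]$ for a cyclic group $H$ acting faithfully and diagonally.
The subgroup of $H$ generated by the pseudo-reflections is $\mu_{m_1}\times\mu_{m_2}$, where the first factor acts only on $u$ and the second only on $v$.
Since $H$ is cyclic, $m_1$ and $m_2$ are coprime.
The canonical stack has the chart
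\[[\Spec\C[u^{m_1},v^{m_2}]/\overline H],\qquad\overline H:=H/(\mu_{m_1}\times\mu_{m_2}).\]
The chart of $X$ is obtained from it by taking roots of orders $m_1$ and $m_2$ along the two coordinate axes.

If both orders exceed one, then they are different, so the two axes lie on different branch curves.
Thus the preimages of the branch curves in the canonical stack are smooth and cross normally.
The natural map from $X$ to the iterated root stack along these curves is an isomorphism on each chart, and hence an isomorphism (see also \cite{GS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Put $X:=X_R$, and let $S$ be the minimal resolution of $\Proj R$.

(i)$\Rightarrow$(ii)
By Lemma \ref{cyclic}, Theorem \ref{orbifold} applies to $X$.
If $a\ge0$, we conclude by Theorem \ref{transfer}(a).
If $a=-1$, we conclude by Theorem \ref{orlov}(b).

(ii)$\Rightarrow$(iii)
We have $\lcmz(R)\simeq\Kb(\proj\Lambda)$ for a finite dimensional algebra $\Lambda$, and $K_0(\proj\Lambda)$ is free of finite rank.

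Now assume (iii).
By Theorem \ref{orlov}, the group $K_0(X)$ is free of finite rank.
Write $X$ as an iterated root stack along curves $\Gamma_j$, as in the proof of Theorem \ref{orbifold}.
Theorems \ref{mckay} and \ref{rootsod} need no rationality assumption.
They show that $K_0(S)$ and each $K_0(\Gamma_j)$ are direct summands of $K_0(X)$, so these groups are also free of finite rank.

The determinant $K_0(\Gamma_j)\to\Pic(\Gamma_j)$ is surjective, and the Picard group of the coarse curve embeds into $\Pic(\Gamma_j)$.
The former Picard group is therefore finitely generated.
Hence every branch curve is rational.

In the same way $\Pic(S)$ is finitely generated, so $q(S)=0$.
The kernel of $(\operatorname{rank},\det):K_0(S)\to\Z\oplus\Pic(S)$ is the Chow group $\mathrm{CH}_0(S)$.
Its degree zero part is divisible and finitely generated, so it vanishes.
By Mumford's theorem \cite{Mu} we get $p_g(S)=0$.

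Let $L$ be a line bundle on $S$ with $L^{\otimes n}\simeq\OO_S$ for some $n\geq1$.
The class $n([L]-[\OO_S])$ has rank zero, trivial determinant and Euler characteristic zero.
It therefore lies in the degree zero part of $\mathrm{CH}_0(S)$, and so it vanishes.
Since $K_0(S)$ is torsion-free, we get $[L]=[\OO_S]$ and $L\simeq\OO_S$.
Thus $\Pic(S)$ is torsion-free.

If the Kodaira dimension of $S$ is positive, we are in the exceptional case of the theorem.
Otherwise, by the classification of surfaces with $p_g=q=0$, the surface $S$ is rational or birational to an Enriques surface.
The latter has torsion in its Picard group.
So $S$ is rational and (i) holds.

Finally, a pluricanonical form on $S$ gives one on the smooth locus of $\Proj R$.
Its pullback to $X$ extends over the finitely many remaining points.
Hence
\begin{equation}\label{plurigenera}
H^0(S,\omega_S^{\otimes n})\subset H^0(X,\OO(na))=R_{na}\quad(n\ge1).
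\end{equation}
For $a\le0$ these spaces have dimension at most one, so the Kodaira dimension of $S$ is not positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minusone}]
By \eqref{plurigenera}, all plurigenera of $S$ vanish.
Since $R$ is Cohen-Macaulay of dimension three, we have $H^1(S,\OO_S)\simeq H^1(X_R,\OO)\simeq H^2_\m(R)_0=0$.
So $S$ is rational by Castelnuovo's criterion, and the first assertion follows from Theorem \ref{three}.
If $\C^\times$ acts freely in codimension one, there are no branch curves.
\end{proof}

\section{Examples}

\begin{example}
Let $R=\C[x_0,x_1,x_2,x_3]/(f)$ be a weighted homogeneous isolated singularity with $\sum_i\deg x_i=\deg f+1$.
Assume that $\C^\times$ acts freely in codimension one.
Then $\lcmz(R)$ has a tilting object by Corollary \ref{minusone}, whatever the monomials of $f$ are.

The assumption on the action cannot be dropped.
For $f=x^3+y^3+z^3+w^{3n}$ with weights $(n,n,n,1)$ we have $a=-1$.
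If $n\ge2$, then $w=0$ is a branch curve of genus one, so there is no tilting object.
\end{example}

\begin{example}
Let $\overline X$ be a log del Pezzo surface whose singularities are of type $\frac1n(1,t)$ with $\gcd(n,t+1)=1$.
Put
\[R:=\bigoplus_{i\ge0}H^0(\overline X,\OO(-iK_{\overline X})).\]
The condition on the singularities says that the stabilizers of the canonical stack act faithfully on the canonical bundle.
So $R$ is an isolated singularity and $X_R$ is the canonical stack.
By Kawamata-Viehweg vanishing, $R$ is Gorenstein with $a=-1$.
Thus $\lcmz(R)$ has a tilting object for every such surface, with no restriction on its Picard number or index.
\end{example}

\begin{example}
Let $p,q,r\ge2$ be pairwise coprime, and let $g(x,y)$ be any binary form of degree $p$ without multiple factors.
Consider
\[R=\C[x,y,z,w]/(g(x,y)+z^q+w^r)\]
with weights $(qr,qr,pr,pq)$.
Then $a=pqr-2qr-pr-pq$.
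The $qr$-th Veronese subring is $\C[x,y,z^q]$, so $\Proj R=\PP(1,1,p)$.
The branch curves are $z=0$ and $w=0$, and both are isomorphic to $\PP^1$.
Hence $\lcmz(R)$ has a tilting object whenever $a\ge-1$.
For $p\ge4$ these singularities have moduli, and $a$ can be arbitrarily large.
\end{example}

\begin{example}
Let $A$ be a Geigle-Lenzing complete intersection of Krull dimension $d\ge2$ with pairwise coprime weights $p_1,\dots,p_n$.
Its grading group is $\Z$, it is an isolated singularity, and $X_A$ has a tilting bundle \cite{HIMO}.
Assume that the $a$-invariant $a$ of $A$ is positive, and let $m$ be a positive divisor of $a$.

The integer $a$ is coprime to each $p_i$, so $\mu_m$ acts freely on the punctured spectrum of $A$.
The Veronese subring $R=A^{(m)}$ is therefore a Gorenstein isolated singularity with $a$-invariant $a/m$ and $X_R\simeq X_A$.
Theorem \ref{transfer}(b) gives an explicit tilting object in $\lcmz(R)$.
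For $m=1$ the existence of a tilting object is known from \cite{HIMO}.
For $d=2$ and $m=a$ these rings are among the Fuchsian singularities of \cite{LP}.
\end{example}

\begin{remark}
The exceptional class in Theorem \ref{three} is not empty.
It contains the canonical rings of the Barlow surfaces with ample canonical class \cite{CL}, for which $a=1$.
We do not know whether these rings admit a tilting object.
\end{remark}

\end{document}
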